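\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MZ}{\setminus\{0\}}
\newcommand{\ov}{\overline}

\begin{document}

\title{The optimal order of the spectral gap\\ for matrices contracting the complex cone $\C_+^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

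\begin{abstract}
Dubois characterized the complex matrices that map Rugh's cone $\C_+^n$ into its interior, and bounded
their spectral gap by means of a parameter $\theta<1$ computed from the $2\times2$ submatrices. The
resulting gap is of order $(1-\theta)^{9/2}$. We show that the gap is at least an absolute constant
times $(1-\theta)^{1/2}$, in every dimension. This exponent is optimal, and it is the one given by
the theorem of Birkhoff and Hopf for positive matrices. The main step is to prove that Birkhoff's
coefficient remains submultiplicative, to first order near $1$, for complex matrices. We also obtain
the optimal condition on the parameters $\theta$ for weak ergodicity of inhomogeneous products.
\end{abstract}

{AMS Subject classification codes (2020): 15B48, 15A42, 47B65.}

\section{Introduction}

A matrix with positive entries contracts the Hilbert metric of $\R_+^n$. By Birkhoff's theorem
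\cite{Bir57}, the contraction coefficient is $\tanh(\Delta/4)$, where $\Delta$ is the diameter of the image
of the cone. The same number bounds the \emph{spectral ratio} $r(A)=|\lambda_2|/|\lambda_1|$, the
eigenvalues being listed with multiplicity by decreasing modulus. This is Hopf's inequality
(see \cite{Hopf63}, and \cite{HH19} for a recent account).

Rugh \cite{Rugh10} carried the method over to complex operators. In his theory, $\R_+^n$ is replaced by
$$\C_+^n=\{v\in\C^n:\ \Re(v_p\ov{v_q})\geq0\text{ for all }p,q\}.$$
Dubois \cite{Dub09} then introduced the projective metric $\delta(x,y)=\log(\sup|E|/\inf|E|)$,
where $E=\{z\in\C:\ zx-y\notin\C_+^n\}$ and $x$, $y$ are independent. He proved that an $n\times n$
matrix $A=(a_{ij})$ maps $\C_+^n\MZ$ into $\inte\C_+^n$ if and only if
\begin{equation}\label{eq-adm}
\Re(\ov{a_{kp}}a_{lq}+\ov{a_{kq}}a_{lp})>|a_{kp}a_{lq}-a_{kq}a_{lp}|\qquad\text{for all }k,l,p,q.
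\end{equation}
We call such matrices \emph{admissible}, and we always take $n\geq2$. For admissible $A$, let
$\Delta(A)$ be the $\delta$-diameter of $A(\C_+^n\MZ)$, and put
$$\theta(A)=\max_{k,l,p,q}\frac{|a_{kp}a_{lq}-a_{kq}a_{lp}|}{\Re(\ov{a_{kp}}a_{lq}+\ov{a_{kq}}a_{lp})}
\in[0,1),\qquad d(\theta)=\log\frac{1+\theta}{1-\theta}.$$
The main theorem of \cite{Dub09} (Theorem 1.1) also states that $r(A)\leq\tanh(\Delta(A)/4)$, and that
$\Delta(A)\leq8d(\theta)+2\log\sigma$ whenever $\theta(A)<\theta<1$, $\sigma>1$ and
$|a_{kp}a_{lq}|\leq\sigma^2|a_{kq}a_{lp}|$ for all indices. By the triangle inequality, one may always
take $\sigma^2=(1+\theta)/(1-\theta)$. Hence
\begin{equation}\label{eq-known}
r(A)\leq\tanh\frac{\Delta(A)}4,\qquad \Delta(A)\leq9\,d(\theta(A)).
\end{equation}
Dubois and Rugh \cite{DR10} give the bound in the form $\tanh(9d(\theta)/4)$ and extend it to operators on
general complexified cones. It is the best estimate in terms of $\theta$ that we know of in the
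literature. They leave open whether the factor $9$ is optimal, and state without proof that in their
general setting it cannot be less than $3$.

For a positive matrix, Hopf's inequality reads $r(A)\leq\tanh(d(\theta(A))/4)$, so that the factor is $1$.
The factor determines the order of the gap as $\theta\to1$. The lower bound for $1-r(A)$ is of order
$(1-\theta)^{1/2}$ for positive matrices, but of order $(1-\theta)^{9/2}$ in (\ref{eq-known}).
Our main result is that complex matrices have the same order as positive ones.

\begin{theorem}\label{th-main}
Let $\theta\in(0,1)$. Every admissible matrix $A$ with $\theta(A)\leq\theta$ satisfies
\begin{equation}\label{eq-main}
r(A)\leq\tanh\left(\frac14\log\frac{1+\theta}{1-\theta}+70\right).
\end{equation}
The coefficient $1/4$ cannot be lowered, whatever the additive constant, and the additive constant cannot
be replaced by $0$. If $c(\theta)$ is the supremum of $r(A)$ over these matrices, of all sizes, then
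\begin{equation}\label{eq-order}
e^{-140}\sqrt{1-\theta}\ \leq\ 1-c(\theta)\ \leq\ 2\sqrt{1-\theta}.
\end{equation}
\end{theorem}

Thus, for the spectral ratio of matrices, any factor greater than $1$ may replace $9$ once $\theta$ is
close enough to $1$, uniformly in the dimension. The constant $70$ has not been optimized, and
(\ref{eq-main}) improves on (\ref{eq-known}) only for $d(\theta)>35$. We determine $1-c(\theta)$ up to
an absolute multiplicative constant, but not its exact value. We claim nothing about general
complexified cones.

The proof applies to inhomogeneous products as well. For positive matrices, the convergence criterion
in the next theorem goes back to Hajnal \cite{Haj76} (see also \cite{Sen81}, Chapter 3).
For complex matrices, (\ref{eq-known}) gives it only with the exponent $9/2$ in place of $1/2$.

\begin{theorem}\label{th-products}
Let $A_1,\dots,A_k$ be admissible $n\times n$ matrices, and suppose that
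$\Sigma=\sum_j\sqrt{1-\theta(A_j)}\geq1$. Then
\begin{equation}\label{eq-products}
\Delta(A_k\cdots A_1)\leq300\exp(-e^{-140}\,\Sigma).
\end{equation}
For a sequence $(\theta_j)$ in $(0,1)$, the following are equivalent:
\begin{enumerate}
\item $\sum_j\sqrt{1-\theta_j}=\infty$;
\item $\Delta(A_k\cdots A_1)\to0$ for every $n$ and every sequence of admissible $n\times n$ matrices with
$\theta(A_j)\leq\theta_j$.
\end{enumerate}
\end{theorem}

We do not try to improve the diameter estimate for a single matrix. We follow instead the behaviour of
$\theta$ under multiplication. Define $\ell(A)\in(0,\infty]$ by
$$\cosh\ell(A)=1/\theta(A).$$
If $\cosh\ell=1/\theta$, then
\begin{equation}\label{eq-dict}
d(\theta)=2\log\coth\frac\ell2,\qquad e^{-\ell}=\tanh\frac{d(\theta)}4,\qquad
\sqrt{1-\theta}\leq\tanh\ell\leq\ell .
\end{equation}
For positive matrices, $e^{-\ell(A)}$ is therefore Birkhoff's coefficient, and
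$\ell(AB)\geq\ell(A)+\ell(B)$. This inequality fails for complex matrices (Remark \ref{rem-fail}).
We prove in section \ref{sect-two} that it survives to first order:
$$\ell(AB)\geq L-6L^{4/3},\qquad L=\ell(A)+\ell(B)<\infty.$$
It follows that $\ell(A^k)$ exceeds an absolute constant after about $1/\ell(A)$ steps. Only then do we use
(\ref{eq-known}), so that the factor $9$ affects nothing but the constants.

Sections \ref{sect-cone} and \ref{sect-means} contain the two tools: an inequality between two vectors of
$\C_+^n$, and estimates of geometric means on the unit circle. The upper bounds are proved in section
\ref{sect-long}, and their optimality in section \ref{sect-comp}. The study of $2\times2$ submatrices
through their M\"obius transformations comes from \cite{Dub09} and \cite{DR10}.

\section{An inequality on the cone $\C_+^n$}\label{sect-cone}

We write $\langle v,w\rangle=\sum v_pw_p$ for the bilinear pairing on $\C^n$. All sums over $p,q$ are over
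ordered pairs. The interior of $\C_+^n$ consists of the vectors with $\Re(v_p\ov{v_q})>0$ for all $p,q$.
After multiplication by a scalar of modulus $1$, all the coordinates of such a vector have their argument
in $[0,\pi/2]$.

Besides the characterization (\ref{eq-adm}) and the estimates (\ref{eq-known}), we use two results of
\cite{Dub09}. By its Lemma 3.1,
\begin{equation}\label{eq-nonzero}
\langle v,w\rangle\neq0\qquad\text{for }v,w\in\inte\C_+^n.
\end{equation}
By its Theorem 2.3, an admissible matrix $A$ is $\tanh(\Delta(A)/4)$-Lipschitz for $\delta$. So, for
admissible $A$ and $B$,
\begin{equation}\label{eq-contr}
\Delta(AB)\leq\tanh\big(\Delta(A)/4\big)\,\Delta(B).
\end{equation}
Products and transposes of admissible matrices are admissible.

\begin{definition}
For $\rho>0$ and $v,w\in\inte\C_+^n$, we set
$$F_\rho(v,w)=\sum_{p,q}\min\big(\Re(v_p\ov{v_q}),\,\rho|v_pv_q|\big)\,\big|\Im(w_p\ov{w_q})\big|.$$
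\end{definition}

Note that $F_\rho$ does not change if $v$ or $w$ is conjugated. The truncation at level $\rho$ brings the
leading constant in the next lemma close to $1$. This is essential, because the inequality will be
iterated.

\begin{lemma}\label{lem-cone}
Let $v,w\in\inte\C_+^n$, $Z=\langle v,w\rangle$ and $W=\langle v,\ov w\rangle$. Then
\begin{eqnarray}
\sum_p|v_pw_p|&\leq&|W|+|Z|,\label{eq-mass}\\
F_\rho(v,w)+F_\rho(w,v)&\leq&(1+2\rho)\,|Z|\,\big(|W|+3|Z|\big).\label{eq-cone}
\end{eqnarray}
\end{lemma}

\begin{proof}
We may assume that $\alpha_p=\arg v_p$ and $\beta_p=\arg w_p$ lie in $[0,\pi/2]$. Put
$$m_p=|v_pw_p|,\qquad\gamma_p=\alpha_p+\beta_p\in[0,\pi],\qquad e_p=\sin\gamma_p\geq0,$$
so that $\sum m_pe_p=\Im Z$. Since
$$e_p+\cos(\alpha_p-\beta_p)=(\cos\alpha_p+\sin\alpha_p)(\cos\beta_p+\sin\beta_p)\geq1,$$
we have $\sum m_p\leq\Im Z+\Re W$. This gives (\ref{eq-mass}).

Split the indices into $P=\{p:\gamma_p\leq\pi/2\}$ and $Q=\{p:\gamma_p>\pi/2\}$, and let $m_P$, $m_Q$ be the
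sums of the $m_p$ over these sets. From $\Re Z=\sum m_p\cos\gamma_p$ and
$0\leq1-|\cos\gamma_p|\leq e_p$, we get $|m_P-m_Q|\leq|\Re Z|+\Im Z\leq 2|Z|$. Together with (\ref{eq-mass}),
this yields
\begin{equation}\label{eq-balance}
2\max(m_P,m_Q)\leq|W|+3|Z|.
\end{equation}

The left-hand side of (\ref{eq-cone}) equals $\sum_{p,q}m_pm_qk_{pq}$, where
$$k_{pq}=\min\big(\cos(\alpha_p-\alpha_q),\rho\big)\,|\sin(\beta_p-\beta_q)|
+\min\big(\cos(\beta_p-\beta_q),\rho\big)\,|\sin(\alpha_p-\alpha_q)|.$$
For $s,t\in[0,\pi/2]$, one has $|\sin(s-t)|\leq\sin(s+t)$. Hence, for all $p$ and $q$,
\begin{eqnarray*}
k_{pq}&\leq&\cos(\alpha_p-\alpha_q)\sin(\beta_p+\beta_q)+\cos(\beta_p-\beta_q)\sin(\alpha_p+\alpha_q)\\
&=&e_p\cos(\alpha_q-\beta_q)+e_q\cos(\alpha_p-\beta_p)\ \leq\ e_p+e_q,
\end{eqnarray*}
the equality coming from the product-to-sum formulas. If $p,q\in P$, then $|\alpha_p-\alpha_q|$ and
$|\beta_p-\beta_q|$ are at most $\max(\gamma_p,\gamma_q)\leq\pi/2$. In that case we also have
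$$k_{pq}\leq2\rho\,(e_p+e_q).$$
The same holds for $p,q\in Q$, as one sees by using the angles $\pi/2-\alpha_p$ and $\pi/2-\beta_p$.
We use the first bound when $p$ and $q$ are in different sets, and the second one otherwise. This gives
\begin{eqnarray*}
\sum_{p,q}m_pm_qk_{pq}&\leq&2(m_Q+2\rho m_P)\sum_{p\in P}m_pe_p+2(m_P+2\rho m_Q)\sum_{p\in Q}m_pe_p\\
&\leq&2(1+2\rho)\max(m_P,m_Q)\,\Im Z,
\end{eqnarray*}
and (\ref{eq-cone}) follows from (\ref{eq-balance}).
\end{proof}

\section{Geometric means}\label{sect-means}

For a continuous function $f\geq0$ on the unit circle, let
$$\G(f)=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log f(e^{it})\,dt\right)\in[0,\infty).$$
We recall some classical facts. The mean $\G$ is monotone, homogeneous and multiplicative. It is also
superadditive:
\begin{equation}\label{eq-super}
\G(f+g)\geq\G(f)+\G(g).
\end{equation}
If $R$ is a polynomial, then $\G(|R|)$ is its Mahler measure. By Jensen's formula,
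$\G(|R|)\geq|R(0)|$, with equality if $R$ has no zero in the open unit disk. If $a>0$ and $|b|\leq a$, we can
write $a+\Re(bz)=|u+vz|^2$ on the circle, with $|u|\geq|v|$, $|u|^2+|v|^2=a$ and $2|uv|=|b|$. Therefore
\begin{equation}\label{eq-trig}
\G\big(a+\Re(bz)\big)=\frac{a+\sqrt{a^2-|b|^2}}2=\left(\frac{\sqrt{a+|b|}+\sqrt{a-|b|}}2\right)^2.
\end{equation}

\begin{lemma}\label{lem-quad}
Let $R$ be a polynomial of degree at most $2$ with no zero in the closed unit disk. Let $\epsilon>0$, and
suppose that $\Gamma=\G(|R|+\epsilon)\geq1$. Then $|R(0)|\geq(1-\sqrt\epsilon)\,\Gamma$.
\end{lemma}

\begin{proof}
Put $s=|R(0)|^{1/2}$. We factor $R=R_1R_2$, where $R_j(z)=u_j+v_jz$ and $|v_j|<|u_j|=s$. By
(\ref{eq-trig}),
$$2\sqrt{\G(|R_j|^2+\epsilon)}=\sqrt{(s+|v_j|)^2+\epsilon}+\sqrt{(s-|v_j|)^2+\epsilon}
\leq\sqrt{4s^2+\epsilon}+\sqrt\epsilon,$$
because the middle expression is an even convex function evaluated at $|v_j|\leq s$. The Cauchy--Schwarz
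inequality gives $(|R|+\epsilon)^2\leq(|R_1|^2+\epsilon)(|R_2|^2+\epsilon)$. As $\Gamma\geq\epsilon$, we
deduce that
$$0\leq2\sqrt\Gamma-\sqrt\epsilon\leq\sqrt{4s^2+\epsilon}.$$
Squaring, we find $s^2\geq\Gamma-\sqrt{\epsilon\Gamma}\geq(1-\sqrt\epsilon)\,\Gamma$.
\end{proof}

We can now estimate the two factors in each term of $F_\rho$ along the boundary of a disk in the cone.
For $x,y\in\C^n$, we use the notation
$$D_{pq}(x,y)=x_py_q-x_qy_p.$$

\begin{definition}
Let $0<\ell<\infty$. An \emph{$\ell$-disk} is a map $\xi(z)=x+zy$, with $x,y\in\C^n$, such that
$\xi(z)\in\inte\C_+^n$ for $|z|\leq1$ and
\begin{equation}\label{eq-disk}
\Re(x_p\ov{x_q}-y_p\ov{y_q})\geq\cosh\ell\cdot|D_{pq}(x,y)|\qquad\text{for all }p,q.
\end{equation}
\end{definition}

The coordinates of an $\ell$-disk do not vanish on the closed unit disk. So $|y_p|<|x_p|$ and
$\G(|\xi_p|)=|x_p|$.

\begin{lemma}\label{lem-pair}
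Let $\xi(z)=x+zy$ be an $\ell$-disk, and let $\rho>0$. For all $p$ and $q$,
\begin{eqnarray}
\G\big(|\Im(\xi_p\ov{\xi_q})|\big)&\geq&\tfrac12\,|D_{pq}(x,\ov y)|,\label{eq-im}\\
\G\Big(\min\big(\Re(\xi_p\ov{\xi_q}),\rho|\xi_p\xi_q|\big)\Big)&\geq&
\big(1-\sqrt{8\ell/\rho}\big)\,\ell\,|D_{pq}(x,y)|.\label{eq-re}
\end{eqnarray}
\end{lemma}

\begin{proof}
On the circle, $2iz\,\Im(\xi_p\ov{\xi_q})$ coincides with a polynomial in $z$ whose constant term is
$x_p\ov{y_q}-x_q\ov{y_p}$. So (\ref{eq-im}) follows from Jensen's formula.

Write $D=D_{pq}(x,y)$. On the circle, $f=\Re(\xi_p\ov{\xi_q})$ is positive and equals $a+\Re(bz)$, where
$$a=\Re(x_p\ov{x_q}+y_p\ov{y_q}),\qquad b=y_p\ov{x_q}+y_q\ov{x_p}.$$
Let $h=\Re(x_p\ov{x_q}-y_p\ov{y_q})$. Expanding, one finds that $a^2-h^2$ and $|b|^2-|D|^2$ are both equal
to $4\Re(x_p\ov{x_q})\Re(y_p\ov{y_q})$. By (\ref{eq-trig}) and (\ref{eq-disk}),
$$\G(f)\geq\sqrt{a^2-|b|^2}=\sqrt{h^2-|D|^2}\geq\sinh\ell\cdot|D|\geq\ell|D|,
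\qquad f\leq2a\leq4\G(f).$$
Hence the function $g=\ell|D|\,f/\G(f)$ satisfies
$$\G(g)=\ell|D|,\qquad g\leq f,\qquad g\leq4\ell|D|\leq8\ell|x_px_q|.$$
Put $R=\xi_p\xi_q/(x_px_q)$ and $\epsilon=8\ell/\rho$. The last inequality shows that
$\rho|\xi_p\xi_q|\geq g|R|/\epsilon$, so that
$$\min\big(f,\rho|\xi_p\xi_q|\big)\geq g\,\min\left(1,\frac{|R|}\epsilon\right)
\geq g\,\frac{|R|}{|R|+\epsilon}.$$
Since $\G(|R|)=R(0)=1$, Lemma \ref{lem-quad} applies and gives $1/\G(|R|+\epsilon)\geq1-\sqrt\epsilon$.
Taking geometric means, we obtain (\ref{eq-re}).
\end{proof}

\section{The product of two matrices}\label{sect-two}

We first put the extremal $2\times2$ submatrix of a product in diagonal form.

\begin{lemma}\label{lem-normal}
Let $A$, $B$ be admissible $n\times n$ matrices with $\theta(AB)>0$, and let $\kappa=e^{-\ell(AB)}$. Let
$\ell\leq\ell(B)$ and $\ell'\leq\ell(A)$ be positive real numbers. There exist an $\ell$-disk
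$\xi(z)=x+zy$ and an $\ell'$-disk $\xi'(z)=x'+zy'$ such that
\begin{equation}\label{eq-normal}
\langle x,\ov{x'}\rangle=1,\qquad\langle x,\ov{y'}\rangle=\langle y,\ov{x'}\rangle=0,\qquad
\langle y,\ov{y'}\rangle=-\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be a $2\times2$ submatrix of $AB$ at which the maximum defining $\theta(AB)$ is attained. It is
invertible, and $M=TS$, where $T$ consists of two distinct rows of $A$ and $S$ of two distinct columns of $B$.
Set
$$U=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
J_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=UJ_0U=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The involution $U$ exchanges $\C_+^2$ and the cone $K=\{w\in\C^2:|w_2|\leq|w_1|\}$. In the coordinate
$z=w_2/w_1$, the cone $K$ becomes the closed unit disk. The group $SU(1,1)$ is stable under transposition,
preserves $K$ and the Hermitian form $J$, and induces all the automorphisms of the disk.

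Since $AB$ is admissible, $M$ maps $\C_+^2\MZ$ into $\inte\C_+^2$. So the M\"obius transformation of $UMU$
maps the closed unit disk onto a closed disk contained in the open unit disk. After composing on the left with an
automorphism, we may assume that the image is $\{|z|\leq\kappa_0\}$, with $0<\kappa_0<1$. The resulting
map is $-\kappa_0$ times an automorphism. Thus there are $g,g'\in SU(1,1)$ and $\mu\in\C^*$ with
\begin{equation}\label{eq-diag}
(\mu g'UT)(SUg)=\diag(1,-\kappa_0).
\end{equation}
Now $\theta(AB)=2|\det M|/\tr(M^*J_0MJ_0)$, which equals $2|\det N|/\tr(N^*JNJ)$ for $N=UMU$. This last
expression does not change when $N$ is replaced by $\mu g'Ng$. Hence
$\theta(AB)=2\kappa_0/(1+\kappa_0^2)$, that is, $\kappa_0=\kappa$.

Let $x,y$ be the columns of $SUg$, and let $\ov{x'},\ov{y'}$ be the rows of $\mu g'UT$. Then (\ref{eq-diag})
is (\ref{eq-normal}). For $|z|\leq1$, the vector $x+zy$ is the image under $S$ of a vector of $\C_+^2\MZ$.
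Completing that vector with zeros, we see that $x+zy\in B(\C_+^n\MZ)\subset\inte\C_+^n$. Moreover, by
definition of $\ell(B)$, the rows $s_p$ of $S$ satisfy
$$\Re(s_pJ_0s_q^*)\geq\cosh\ell\cdot|\det(s_p,s_q)|.$$
As $(x_p,y_p)=s_pUg$, this is (\ref{eq-disk}). So $\xi$ is an $\ell$-disk. The same argument, applied to the
transpose of $A$, shows that $\ov{x'}+z\ov{y'}$ is an $\ell'$-disk. By conjugation, so is $\xi'$.
\end{proof}

\begin{proposition}\label{prop-two}
Let $A$, $B$ be admissible $n\times n$ matrices. Let $\ell\leq\ell(B)$ and $\ell'\leq\ell(A)$ be positive
real numbers, and let $L=\ell+\ell'$. Then
$$\ell(AB)\geq L-6L^{4/3}.$$
\end{proposition}

\begin{proof}
Put $\rho=L^{1/3}$. We may assume that $\rho\leq1/6$ and $\ell(AB)\leq L$, since otherwise there is nothing
to prove. Take $\kappa$, $\xi$ and $\xi'$ from Lemma \ref{lem-normal}, and set
$$\eta=1-\kappa\leq\ell(AB)\leq\rho^3,\qquad W(z)=\langle\xi(z),\xi'(z)\rangle.$$
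By (\ref{eq-nonzero}), the polynomial $W$ has no zero in the closed unit disk, and its degree is at most $2$.
By (\ref{eq-normal}), $\langle\xi(z),\ov{\xi'(z)}\rangle=\eta$ for $|z|=1$. We apply Lemma
\ref{lem-cone} to $v=\xi(z)$ and $w=\ov{\xi'(z)}$, and we take geometric means. With
$\Gamma=\G(|W|+3\eta)$, inequalities (\ref{eq-cone}) and (\ref{eq-super}) give
\begin{equation}\label{eq-upper}
\G\big(F_\rho(\xi,\xi')\big)+\G\big(F_\rho(\xi',\xi)\big)\leq(1+2\rho)\,\eta\,\Gamma.
\end{equation}
In the same way, (\ref{eq-mass}) gives
$$\Gamma\geq\sum_p\G(|\xi_p\xi'_p|)=\sum_p|x_px'_p|\geq|\langle x,\ov{x'}\rangle|=1.$$
So Lemma \ref{lem-quad} applies to $W$, and
\begin{equation}\label{eq-W}
|W(0)|\geq\big(1-\sqrt{3\eta}\big)\,\Gamma.
\end{equation}

We now bound the left-hand side of (\ref{eq-upper}) from below. By the Cauchy--Binet formula and
(\ref{eq-normal}),
$$\frac12\sum_{p,q}D_{pq}(x,y)\,D_{pq}(x',\ov{y'})
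=\langle x,x'\rangle\langle y,\ov{y'}\rangle-\langle x,\ov{y'}\rangle\langle y,x'\rangle
=-\kappa\,W(0).$$
We have $\sqrt{8\ell/\rho}\leq\sqrt8\,\rho<1$. Using (\ref{eq-super}), then (\ref{eq-re}) for $\xi$ and
(\ref{eq-im}) for $\xi'$, we get
\begin{eqnarray*}
\G\big(F_\rho(\xi,\xi')\big)&\geq&(1-\sqrt8\,\rho)\,\ell\cdot\frac12\sum_{p,q}
|D_{pq}(x,y)|\,|D_{pq}(x',\ov{y'})|\\
&\geq&(1-\sqrt8\,\rho)\,\ell\,\kappa\,|W(0)|.
\end{eqnarray*}
The relations (\ref{eq-normal}) are symmetric in $\xi$ and $\xi'$. So the same bound holds for
$F_\rho(\xi',\xi)$, with $\ell'$ in place of $\ell$. We insert both bounds and (\ref{eq-W}) in
(\ref{eq-upper}), and divide by $\Gamma$:
$$(1-\sqrt8\,\rho)\big(1-\sqrt{3\eta}\big)(1-\eta)\,L\leq(1+2\rho)\,\eta.$$
Since $\eta\leq\rho^3$ and $\rho\leq1/6$, we conclude that
$$\ell(AB)\geq\eta\geq L\big(1-\sqrt8\,\rho-\sqrt3\,\rho^{3/2}-\rho^3-2\rho\big)\geq L(1-6\rho).\qedhere$$
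\end{proof}

\section{Long products and spectral gaps}\label{sect-long}

The errors in Proposition \ref{prop-two} do not accumulate if the factors of a product are grouped in a
balanced way.

\begin{proposition}\label{prop-long}
Let $A_1,\dots,A_k$ be admissible $n\times n$ matrices. Let $\ell_j\leq\ell(A_j)$ be positive real numbers,
and let $L=\sum\ell_j$. Then
$$\ell(A_k\cdots A_1)\geq L-60L^{4/3}.$$
\end{proposition}

\begin{proof}
We argue by induction on $k$, the case $k=1$ being clear. We may assume that $60L^{1/3}<1$. Let $j$ be the
first index such that $\ell_1+\dots+\ell_j\geq L/2$. Then $L_-=\sum_{i<j}\ell_i$ and
$L_+=\sum_{i>j}\ell_i$ are at most $L/2$. Write
$$A_k\cdots A_1=B_+A_jB_-,\qquad B_+=A_k\cdots A_{j+1},\qquad B_-=A_{j-1}\cdots A_1,$$
where an empty product is omitted. For the products that are present, the induction hypothesis gives
$\ell(B_\pm)\geq L_\pm-60L_\pm^{4/3}>0$. We now apply Proposition \ref{prop-two} at most twice. Each time,
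the sum of the two lower bounds lies in $(0,L]$. So the new lower bound is positive, and the loss is at most
$6L^{4/3}$. Therefore
$$\ell(A_k\cdots A_1)\geq L-60\big(L_-^{4/3}+L_+^{4/3}\big)-12L^{4/3}
\geq L-\big(60\cdot2^{-1/3}+12\big)L^{4/3},$$
and $60\cdot2^{-1/3}<48$.
\end{proof}

\begin{corollary}\label{cor-block}
If $A_1,\dots,A_k$ are admissible and $\sum\ell(A_j)\geq10^{-6}$, then $\Delta(A_k\cdots A_1)\leq280$.
\end{corollary}

\begin{proof}
Choose the $\ell_j$ in Proposition \ref{prop-long} so that $L=10^{-6}$. This gives
$\ell(A_k\cdots A_1)\geq4\cdot10^{-7}$. By (\ref{eq-known}), (\ref{eq-dict}) and the inequality
$\coth t\leq1+1/t$,
$$\Delta(A_k\cdots A_1)\leq18\log\coth(2\cdot10^{-7})\leq18\log(1+5\cdot10^6)<280.\qedhere$$
\end{proof}

In the next two proofs, we put $u=e^{-140}$ and $\psi(s)=(1-s)/(1+s)$. Thus $\tanh t=\psi(e^{-2t})$, and
in particular $\tanh70=\psi(u)$. On $[0,1)$, the function $\log\psi$ is decreasing and concave, vanishes
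at $0$, and satisfies $\log\psi(s)\leq-2s$.

\begin{proof}[Proof of (\ref{eq-main}) and of the left inequality in (\ref{eq-order})]
Let $\cosh\ell=1/\theta$, and let
$$s=\sqrt{\frac{1-\theta}{1+\theta}}=\tanh\frac\ell2,\qquad k=\lceil10^{-6}/\ell\rceil.$$
Either $k=1$ or $k\leq2\cdot10^{-6}/\ell$. In both cases $1/k\geq s$. Since $\ell(A)\geq\ell$, Corollary
\ref{cor-block} gives $\Delta(A^k)\leq280$. By (\ref{eq-known}), $r(A)^k=r(A^k)\leq\psi(u)$. The concavity of
$\log\psi$ then yields
$$r(A)\leq\psi(u)^{1/k}\leq\psi(u/k)\leq\psi(us)=\tanh\left(\frac{d(\theta)}4+70\right).$$
Finally, $1-\psi(us)=2us/(1+us)\geq\sqrt2\,us\geq u\sqrt{1-\theta}$.
\end{proof}

\begin{proof}[Proof of (\ref{eq-products})]
The numbers $s_j=\sqrt{1-\theta(A_j)}$ satisfy $s_j\leq\min(1,\ell(A_j))$. Starting from $j=1$, cut the
indices into consecutive blocks, closing a block as soon as the sum of its $s_j$ reaches $1$. We obtain
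$N\geq1$ blocks with sums in $[1,2)$, and a remainder with sum less than $1$. So $\Sigma<2N+1$. Join the
remainder to the last block. By Corollary \ref{cor-block}, the product over each block has diameter at most
$280$. By (\ref{eq-contr}),
$$\Delta(A_k\cdots A_1)\leq280\,\psi(u)^{N-1}\leq280\,e^{-2u(N-1)}\leq280\,e^{3u}e^{-u\Sigma}
\leq300\,e^{-u\Sigma}.$$
This also proves that 1 implies 2 in Theorem \ref{th-products}.
\end{proof}

\section{Comparison with positive matrices}\label{sect-comp}

Two examples complete the proofs of Theorems \ref{th-main} and \ref{th-products}. The first one is the
classical case of equality in Hopf's inequality.

\begin{example}
For $0<t<1$, consider the positive matrix
$$P_t=\frac12\begin{pmatrix}1+t&1-t\\1-t&1+t\end{pmatrix}.$$
Its eigenvalues are $1$ and $t$, and $\theta(P_t)=2t/(1+t^2)$. So $r(P_t)=t=e^{-\ell(P_t)}$, and by
(\ref{eq-dict}),
$$c(\theta)\geq\tanh\frac{d(\theta)}4\geq1-2\sqrt{1-\theta}.$$
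This is the right inequality in (\ref{eq-order}). Letting $\theta\to1$, we also see that the coefficient
$1/4$ in (\ref{eq-main}) cannot be lowered.

Suppose now that $\sum\sqrt{1-\theta_j}<\infty$. Define $\ell_j$ by $\cosh\ell_j=1/\theta_j$, and let
$A_j=P_{t_j}$ with $t_j=e^{-\ell_j}$. Since $\ell_j\sim\sqrt{2(1-\theta_j)}$, the infinite product
$t_\infty=\prod t_j$ is positive. We have $A_k\cdots A_1=P_{t_1\cdots t_k}$. The metric $\delta$ agrees with
the Hilbert metric on positive vectors (\cite{Dub09}, section 3). Comparing the two columns of the product,
we get
$$\Delta(A_k\cdots A_1)\geq2\log\frac{1+t_\infty}{1-t_\infty}>0$$
for all $k$. Hence 2 implies 1 in Theorem \ref{th-products}.
\end{example}

\begin{example}\label{ex-circ}
Let $\omega=e^{2i\pi/3}$ and $0<t<1/2$. Let $C_t$ be the $3\times3$ matrix with entries
$a_{kp}=1+t\omega^{k-p}$. Its eigenvalues are $3$, $3t$ and $0$, so $r(C_t)=t$. The arguments of its entries
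lie in $(-\pi/6,\pi/6)$, so the left-hand side of (\ref{eq-adm}) is always positive. If $k=l$ or $p=q$, the
right-hand side vanishes. Otherwise,
\begin{eqnarray*}
|a_{kp}a_{lq}-a_{kq}a_{lp}|&=&t\,|\omega^k-\omega^l|\,|\omega^{-p}-\omega^{-q}|\ =\ 3t,\\
\Re(\ov{a_{kp}}a_{lq}+\ov{a_{kq}}a_{lp})&=&2+t\,\Re\big((\omega^k+\omega^l)(\omega^{-p}+\omega^{-q})\big)
+t^2/2,
\end{eqnarray*}
and the product $(\omega^k+\omega^l)(\omega^{-p}+\omega^{-q})$ runs through the cube roots of unity. Thus
$C_t$ is admissible, and
$$\theta(C_t)=\frac{6t}{4-t+t^2}<\frac{2t}{1+t^2},$$
the inequality being equivalent to $(2t-1)(t+1)<0$. It means that $r(C_t)>e^{-\ell(C_t)}$. As $t$ runs
through $(0,1/2)$, $\theta(C_t)$ runs through $(0,4/5)$. Therefore
$$c(\theta)>\tanh\frac{d(\theta)}4\qquad\text{for }0<\theta<4/5.$$
So Hopf's inequality does not extend unchanged to complex matrices, and the additive constant in
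(\ref{eq-main}) cannot be replaced by $0$.
\end{example}

\begin{remark}\label{rem-fail}
In Example \ref{ex-circ}, one has $C_t^2=3C_{t^2}$, and $e^{-\ell(C_t)}\sim3t/4$ as $t\to0$. Hence
$\ell(C_t^2)-2\ell(C_t)\to-\log(4/3)$. The error term in Proposition \ref{prop-two} therefore cannot be
removed altogether. We do not know whether $c(\theta)=\tanh(d(\theta)/4)$ for $\theta$ close enough to $1$.
\end{remark}

\begin{thebibliography}{Hopf63}

\bibitem[Bir57]{Bir57}
G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem[Dub09]{Dub09}
L.~Dubois, \emph{Projective metrics and contraction principles for complex cones}, J. London Math. Soc. (2)
79 (2009), no.~3. Statements are numbered as in arXiv:0811.2930.

\bibitem[DR10]{DR10}
L.~Dubois and H.~H. Rugh, \emph{Complexified cones. Spectral gaps and variational principles},
arXiv:1011.5171 (2010).

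\bibitem[Haj76]{Haj76}
J.~Hajnal, \emph{On products of non-negative matrices}, Math. Proc. Cambridge Philos. Soc. 79 (1976),
521--530.

\bibitem[HH19]{HH19}
W.~Han and G.~Han, \emph{A new proof of Hopf's inequality using a complex extension of the Hilbert metric},
arXiv:1906.04875 (2019).

\bibitem[Hopf63]{Hopf63}
E.~Hopf, \emph{An inequality for positive linear integral operators}, J. Math. Mech. 12 (1963), 683--692.

\bibitem[Rugh10]{Rugh10}
H.~H. Rugh, \emph{Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory},
Ann. of Math. (2) 171 (2010), 1707--1752.

\bibitem[Sen81]{Sen81}
E.~Seneta, \emph{Non-negative matrices and Markov chains}, second edition, Springer, New York, 1981.

\end{thebibliography}

\end{document}
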